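\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}}

\begin{document}

\title{Quasi-minima of polyconvex energies in three dimensions:\\ local boundedness under Ball's coercivity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study maps from a domain of $\R^3$ into $\R^3$ that minimize energies growing like $|Du|^p+|\cof Du|^q+|\det Du|^r$. If $p>2$ and $1/p+1/q\leqslant 1$, we prove that all quasi-minima are locally bounded, obey a maximum principle up to the cube root of the energy, and are continuous outside a set of vanishing $(3-p)$-dimensional measure. No structure is required of the integrand, although the conclusion fails for vectorial problems with standard growth. Under a row-wise monotonicity condition on the integrand, we prove local boundedness of minimizers for all $q,r$ when $p\neq2$, and for $r\leqslant q\leqslant 2$, $q>1$, in the limit case $p=2$. This removes the restrictions linking the exponents in the model problem of Cupini, Leonetti and Mascolo, and covers the energy $|Du|^2+|\cof Du|^2+(\det Du)^2$.
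\end{abstract}

\section{Introduction}
\noindent De Giorgi's theorem \cite{DeG} shows that scalar minimizers are bounded and continuous for reasons of growth alone. Giaquinta and Giusti \cite{GG} expressed this fact through the notion of quasi-minimum, which retains nothing of the integrand except its size. For vector-valued maps there is no such principle: De Giorgi \cite{DeG2} found a uniformly convex quadratic functional on maps from $\R^3$ to $\R^3$ with an unbounded minimizer, and Ne\v{c}as and \v{S}t\'ipl \cite{NS} found one in linear elasticity.

The energies of nonlinear elasticity, however, control more than the gradient. They are modelled on
\begin{equation}\label{e}
e(F):=|F|^p+|\cof F|^q+|\det F|^r,\qquad F\in\R^{3\times3},\qquad p>1,\quad q,r\geqslant1,
\end{equation}
and Ball's existence theorem \cite{Ball} provides minimizers of
\begin{equation}\label{F}
\mathcal F(u)=\int_\Omega f(x,Du)\,dx,\qquad u:\Omega\subset\R^3\to\R^3,
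\end{equation}
when $f$ is polyconvex and coercive with respect to $e$, with $r>1$ and
\begin{equation}\label{ball}
p\geqslant2,\qquad \frac1p+\frac1q\leqslant1 .
\end{equation}
The first regularity question about these minimizers is whether they are locally bounded. Two things stand in the way of De Giorgi's method. Truncating the map need not lower the energy. Moreover, multiplying by a cut-off function produces the terms $|u|^q|Du|^q$ and $|u|^r|\cof Du|^r$, which need not be integrable.

Throughout the paper $\Omega\subset\R^3$ is open and $f\geqslant0$ is a Carath\'eodory function. A map $u\in W^{1,p}_{loc}(\Omega;\R^3)$ is a \emph{local minimizer} of \eqref{F} if $f(\cdot,Du)\in L^1_{loc}(\Omega)$ and $\int_Kf(x,Du)\,dx\leqslant\int_Kf(x,Dv)\,dx$ whenever $v\in W^{1,p}_{loc}(\Omega;\R^3)$ agrees with $u$ outside a compact set $K\subset\Omega$. We also consider the following larger class.

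\begin{definition}\label{def}
Let $Q\geqslant1$. A map $u\in W^{1,p}_{loc}(\Omega;\R^3)$ with $e(Du)\in L^1_{loc}(\Omega)$ belongs to the class of quasi-minima $\mathcal{QM}(\Omega,Q)$ if
\begin{equation}\label{QM}
\int_{\{v\neq u\}}e(Du)\,dx\leqslant Q\int_{\{v\neq u\}}\big(1+e(Dv)\big)\,dx
\end{equation}
for every $v\in W^{1,p}_{loc}(\Omega;\R^3)$ such that $v-u$ has compact support in $\Omega$.
\end{definition}

\begin{remark}\label{rem}
Since $Du=Dv$ a.e.\ on $\{u=v\}$, every local minimizer of \eqref{F} belongs to $\mathcal{QM}(\Omega,2L^2)$ as soon as
\begin{equation}\label{growth}
L^{-1}e(F)-L\leqslant f(x,F)\leqslant L\big(1+e(F)\big),\qquad L\geqslant 1.
\end{equation}
The same is true if $f$ also depends on $u$.
\end{remark}

\subsection*{Novelty and Significance}
To our knowledge, the available $L^\infty$ estimates for minimizers of finite-valued polyconvex integrals all rely on a special structure of $f$ that makes some truncation favourable. This is so for the maximum principles of \cite{LS,CEGL} and for the local results of \cite{CLM,CGGL}. The local results also restrict the exponents. Cupini, Leonetti and Mascolo \cite{CLM} treat a class of functionals whose model is
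\begin{equation}\label{model}
\int_\Omega\Big(\sum_{\alpha=1}^3|\nabla u^\alpha|^p+|\cof Du|^q+|\det Du|^r\Big)\,dx ,
\end{equation}
assuming $r<q<p$ and further inequalities that keep $q$ well below $p$ and $r$ well below $q$. The basic case $p=q=r=2$ lies outside this range.

We address both limitations. In Ball's range \eqref{ball} with $p>2$, no structure is needed: coercivity in the cofactor rules out counterexamples of De Giorgi's type, even among quasi-minima. For \eqref{model}, the further inequalities can be dropped, and unless $p=2$ so can the ordering of the exponents.

\subsection*{Main Results}
If $p>2$, the trace of a $W^{1,p}$ map on almost every sphere with a given centre belongs to $W^{1,p}$ of that sphere, and is therefore continuous.

\begin{theorem}\label{th1}
Let $p>2$, $1/p+1/q\leqslant1$, $r\geqslant1$, and let $u\in\mathcal{QM}(\Omega,Q)$. Then $u$ is locally bounded. More precisely, for every ball $B\subset\subset\Omega$ such that $u$ has a continuous trace on $\partial B$,
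\begin{equation}\label{main}
\dist\big(u(x),u(\partial B)\big)\leqslant\gamma\Big(\int_B\big(1+e(Du)\big)\,dy\Big)^{1/3}\qquad\text{for a.e. }x\in B,
\end{equation}
where $\gamma$ depends only on $p,q,r,Q$. Moreover, $u$ has a representative that is continuous at every point outside a set of zero $\Hd^{3-p}$ measure if $p<3$, and at every point if $p\geqslant3$.
\end{theorem}

To state the second result, we write $F^\alpha$ for the $\alpha$-th row of $F$, and $F^{[\alpha]}$ for the matrix obtained by replacing this row with zero. We assume that, for $\alpha=1,2,3$,
\begin{equation}\label{rows}
0\leqslant f(x,F)\leqslant L\big(1+e(F)\big),\qquad f(x,F^{[\alpha]})+L^{-1}|F^\alpha|^p\leqslant f(x,F)+L .
\end{equation}

\begin{theorem}\label{th2}
Let $f$ satisfy \eqref{rows}, and assume one of the following:
\begin{itemize}
\item[(i)] $p>1$, $p\neq2$, and $q,r\geqslant1$ are arbitrary;
\item[(ii)] $p=2$, $1<q\leqslant2$, $1\leqslant r\leqslant q$, and \eqref{growth} holds.
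\end{itemize}
Then every local minimizer of \eqref{F} is locally bounded.
\end{theorem}

\begin{remark}
Theorem \ref{th1} includes the endpoint $q=p/(p-1)$, and its proof is unchanged if the determinant is omitted from \eqref{e}. Some lower bound on $q$ is necessary, since the conclusion fails for $2<p<3$ and $q\leqslant p/2$ (Subsection \ref{ex3}). We do not know whether Theorem \ref{th1} holds for $p/2<q<p/(p-1)$, or for $p=2$. Nor do we know whether the conditions on $q$ and $r$ in Theorem \ref{th2}(ii) are needed.
\end{remark}

\subsubsection*{Structure of the Proof}
For Theorem \ref{th1} we apply De Giorgi's iteration to the distance $d$ from $\partial B$, measured in the degenerate metric $Du^TDu$. If the cofactor is small on $\{d>k\}$, a linking argument splits a slightly higher level set into pieces, and $u$ is almost constant along the rim of each piece. We collapse every piece to a point. The resulting competitor satisfies $Dv=P\,Du$ with $P$ bounded, so each order of minors of $Dv$ is controlled by the same order of minors of $Du$. Widman's hole filling \cite{Wid} then closes the estimate.

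For Theorem \ref{th2} we join $u$ to its truncation across a thin shell, using maps whose gradient has rank one on all or part of the shell. The iteration is started at a high level by the absolute continuity of the integral, as is done in limit cases of nonstandard growth \cite{FS,CHSS}.

\subsubsection*{Comparison with known literature}
Fusco and Hutchinson proved partial regularity for energies of type \eqref{e} in \cite{FH1}, and everywhere continuity for a planar model in \cite{FH2}. Under \eqref{ball} with $p>2$, \v{S}ver\'ak \cite{Sve} proved continuity outside an $\Hd^{3-p}$-null set for finite-energy maps with $\det Du>0$. Theorem \ref{th1} reaches the same conclusion with quasi-minimality in place of the sign condition.

Lipschitz maps whose derivative has rank at most one factor through trees \cite{WY}; see also \cite{Zus,GH}. Lemmas \ref{sep} and \ref{collar} are approximate versions of this fact for Sobolev maps. The use of connected components of distance spheres goes back to Gromov \cite{Gro}. For $p<2$ we remove the minors by cavitation, in the spirit of Ball and Murat \cite{BM}; this uses minimality in the whole Sobolev class. The case $p>2$ of Theorem \ref{th2} is the familiar argument on spheres (compare \cite{HS}), and is included for completeness.

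\medskip\noindent{\bf Structure of the paper:} Section \ref{Sec2} contains four auxiliary lemmas. The two theorems are proved in Section \ref{Sec3}. Section \ref{Sec4} presents energies to which they apply, and a counterexample.

\section{Auxiliary material}\label{Sec2}
\noindent We first recall the standard iteration lemma.

\begin{lemma}[\cite{Giu}, Lemma 7.1]\label{geo}
Let $y_j\geqslant0$ satisfy $y_{j+1}\leqslant CK^jy_j^{\beta}$, with $C,K,\beta>1$. If $y_0$ is smaller than a positive number depending only on $C,K,\beta$, then $y_j\to0$.
\end{lemma}

For $p>2$ and $G\in W^{1,p}_{loc}(\R^3;\R^2)$ we set
\[
MG:=\big(\mathcal M|DG|^{\sigma}\big)^{1/\sigma},\qquad\sigma=\frac{p+2}{2}\in(2,p),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\|MG\|_p\leqslant\gamma\|DG\|_p$ and $|MG-MG'|\leqslant M(G-G')$.

\begin{lemma}\label{sphere}
Let $p>2$. There is $\gamma_1=\gamma_1(p)$ such that, for every smooth $G:\R^3\to\R^2$, $x\in\R^3$ and $\ell>0$, one can find $\rho\in(\ell,2\ell)$ with
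\[
|G-G(x)|\leqslant\gamma_1\ell\,MG(x)\quad\text{on }\partial B_\rho(x).
\]
\end{lemma}
\begin{proof}
Choose $\rho$ so that the mean of $|DG|^\sigma$ on $\partial B_\rho(x)$ is at most $\gamma MG(x)^\sigma$. Since $\sigma>2$, Morrey's inequality bounds the oscillation of $G$ on this sphere by $\gamma\ell MG(x)$. The mean of $G$ on the sphere differs from $G(x)$ by at most $\int_{B_\rho(x)}|DG|\,|y-x|^{-2}dy\leqslant\gamma\ell MG(x)$.
\end{proof}

\begin{lemma}\label{arg}
Let $z$ be a regular value of a smooth map $G:\R^3\to\R^2$, with $G^{-1}(z)$ compact. Consider finitely many open balls such that each component of $G^{-1}(z)$ lies in one of them, and let $W$ be the complement of the union of their closures. Then $G-z$ has a continuous argument $\theta:W\to\R$.
\end{lemma}
\begin{proof}
Let $c$ be a smooth closed curve in $W$. The winding number of $G-z$ along $c$ equals the intersection number of a disc spanning $c$ with the oriented fibre $G^{-1}(z)$. This is the sum of the linking numbers of $c$ with the components of the fibre. Each of these vanishes, because $c$ is contractible in the complement of the corresponding ball.
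\end{proof}

The last lemma is of the kind used in \cite{BM}.

\begin{lemma}\label{rankone}
Let $1<p<2$, let $O\subset\R^3$ be open and bounded, and let $v\in W^{1,p}(O;\R^3)$. There is $\bar v\in v+W^{1,p}_0(O;\R^3)$ with $\operatorname{rank}D\bar v\leqslant1$ a.e.\ and
\[
\int_O|D\bar v|^p\,dx\leqslant\gamma(p)\int_O(1+|Dv|^p)\,dx .
\]
\end{lemma}
\begin{proof}
Take a dyadic Whitney decomposition of the open unit cube $I$. The boundary of each Whitney cube is tiled by a bounded number of squares of comparable size, each shared with one neighbour. Project each cube radially from its centre onto its boundary, and then each square radially from its centre onto its boundary. Neighbouring cubes induce the same map on their common square.

The resulting map $\Pi:I\to I$ is locally Lipschitz away from a locally finite union of segments, and $D\Pi$ has rank at most one. The two projections have singularities of order $1/\dist$ in codimensions three and two. Since $p<2$, the mean of $|D\Pi|^p$ on each Whitney cube is at most $\gamma(p)$. Also $|\Pi(x)-x|\leqslant\gamma\dist(x,\partial I)$, so $\Pi-\mathrm{id}\in W^{1,p}_0(I;\R^3)$.

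Locally piecewise affine maps are dense in $v+W_0^{1,p}(O;\R^3)$, so we may assume that $v$ is one. Cover almost all of $O$ by disjoint open cubes on which $v$ is affine, and in each cube compose $v$ with a rescaled copy of $\Pi$.
\end{proof}

\subsection{Notation}
The data are $p,q,r$ and $Q$ or $L$. The letter $\gamma$ stands for constants determined by the data, not necessarily the same at each occurrence. We write $p'=p/(p-1)$, $q'=q/(q-1)$, and $\one_A$ for the indicator function of $A$. We often use the fact that two Sobolev functions have the same gradient a.e.\ on the set where they coincide. Since the cofactor and the determinant are multiplicative,
\begin{equation}\label{mult}
e(PF)+e(FP)\leqslant\gamma\,e(F)\qquad\text{whenever $|P|$ is bounded by an absolute constant.}
\end{equation}

\section{Local Boundedness: Proof of Theorems \ref{th1}, \ref{th2}}\label{Sec3}

\subsection{Proof of Theorem \ref{th1}}
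Fix a ball $B=B_R(x_0)$ as in the statement.

\subsubsection{The intrinsic distance from the boundary}
Let $\mathcal L$ be the set of all $g\in W^{1,p}_0(B)$ such that, for a.e.\ $x\in B$,
\[
|\nabla g(x)\cdot\xi|\leqslant|Du(x)\xi|\qquad\text{for all }\xi\in\R^3 .
\]
This set is convex, closed and bounded, so $\int_Bg\,dx$ attains its maximum over $\mathcal L$ at some function $d$. If $g\in\mathcal L$, then $\max(g,d)\in\mathcal L$. Therefore
\begin{equation}\label{max}
g\leqslant d\quad\text{a.e.,}\qquad\text{for every }g\in\mathcal L .
\end{equation}
A $1$-Lipschitz function of $u$ with zero trace belongs to $\mathcal L$. In particular
\begin{equation}\label{ud}
0\leqslant\dist\big(u,u(\partial B)\big)\leqslant d ,
\end{equation}
and it suffices to bound $d$. We extend $d$ by zero to $\R^3$. The condition defining $\mathcal L$ gives
\begin{equation}\label{nu}
\nabla d=Du^T\nu\quad\text{in }B,\qquad\text{with $\nu$ measurable and }|\nu|\leqslant1 .
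\end{equation}
By the identity $F\xi\times F\xi'=(\cof F)(\xi\times\xi')$, it follows that
\begin{equation}\label{jac}
|\nabla d\times\nabla u^\alpha|\leqslant|\cof Du|,\qquad\alpha=1,2,3 .
\end{equation}

Given $k,h>0$, put
\[
U:=\{d>k+2h\},\qquad\zeta:=\min\Big(\frac{(d-k-2h)_+}{h},1\Big).
\]
We call a measurable set $A\subset U$ \emph{detached} if $\zeta\one_A\in W^{1,p}(\R^3)$. In this case $\nabla(\zeta\one_A)=\one_A\nabla\zeta$. Detached sets play the role of unions of connected components of $U$. They form a $\sigma$-algebra on $U$: complements are handled by subtraction, finite unions by taking maxima, and increasing unions by dominated convergence in $W^{1,p}$.

\subsubsection{The separation lemma}
The following lemma does not use quasi-minimality.

\begin{lemma}\label{sep}
There is $\gamma_0=\gamma_0(p)$ with the following property. Suppose that
\begin{equation}\label{small}
h^3\geqslant\gamma_0\,\|Du\|_{L^p(B)}\,\|\cof Du\|_{L^{p'}(\{d>k\})}.
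\end{equation}
Then for every $\alpha\in\{1,2,3\}$ and $t\in\R$ there is a detached set $A$ such that, up to null sets,
\begin{equation}\label{A}
U\cap\{u^\alpha-t>d-k\}\subset A,\qquad A\cap\{t-u^\alpha>d-k\}=\emptyset .
\end{equation}
\end{lemma}

\begin{proof}
Extend $u^\alpha|_B$ to a function $w$ on $\R^3$ that is constant outside a larger ball and satisfies $\|\nabla w\|_p\leqslant\gamma\|Du\|_{L^p(B)}$. Set
\[
G=(a,b):=(d-k,\;w-t),\qquad JG:=|\nabla a\times\nabla b|,\qquad\eta:=\frac1{4\gamma_1}.
\]
Let $\Delta\subset\R^2$ be the open disc with centre $(h,0)$ and radius $h/4$.

\smallskip\noindent\emph{Step 1: choice of a fibre.} Let $\beta:\R^2\to[0,1]$ be continuous, equal to $1$ on $\Delta$, and equal to $0$ where the first coordinate is non-positive. By \eqref{jac}, H\"older's inequality and \eqref{small}, for $\gamma_0$ large enough,
\[
\int\beta(G)\,MG\,JG\,dx\leqslant\gamma\|Du\|_{L^p(B)}\|\cof Du\|_{L^{p'}(\{d>k\})}<\eta h|\Delta| .
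\]
For the mollifications $G_\varepsilon$ of $G$ we have $JG_\varepsilon\to JG$ in $L^1$, $MG_\varepsilon\to MG$ in $L^p$, and $G_\varepsilon\to G$ a.e. Hence for each integer $j\geqslant1$ there is a mollification $G_j=(a_j,b_j)$, at a scale smaller than $1/j$, with
\[
\int\beta(G_j)\min(MG_j,j)\,JG_j\,dx<\eta h|\Delta| .
\]
The coarea formula and Sard's theorem give a regular value $z_j\in\Delta$ of $G_j$ such that
\begin{equation}\label{fibre}
\int_{G_j^{-1}(z_j)}\min(MG_j,j)\,d\Hd^1<\eta h .
\end{equation}
Outside $B_{R+1/j}(x_0)$ we have $a_j=-k<0$. The fibre is therefore a finite, possibly empty, union of smooth closed curves inside that ball.

\smallskip\noindent\emph{Step 2: enclosing the curves in balls.} Let $\Gamma$ be one of these curves, and let $\ell$ be its length. We call $\Gamma$ \emph{good} if $\ell\,MG_j(x)\leqslant\eta h$ for some $x\in\Gamma$. Lemma \ref{sphere} then gives a ball containing $\Gamma$, on whose boundary $|G_j-z_j|\leqslant h/4$. Thus
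\begin{equation}\label{good}
|b_j|<a_j<2h\qquad\text{on the boundary of every good ball.}
\end{equation}
In particular, good balls lie in $B_{R+1/j}(x_0)$.

Otherwise we call $\Gamma$ \emph{bad}, and we enclose it in a ball of radius $\ell$ centred on $\Gamma$. A bad curve contributes at least $\min(\eta h,j\ell)$ to \eqref{fibre}. So the lengths of the bad curves add up to less than $\eta h/j$, and the union $\Sigma_j$ of the boundaries of the bad balls satisfies
\begin{equation}\label{bad}
\Hd^2(\Sigma_j)\leqslant4\pi(\eta h/j)^2\longrightarrow0 .
\end{equation}

Let $W_j$ be the complement of all the closed balls, good and bad. By Lemma \ref{arg}, $G_j-z_j$ has a continuous argument $\theta_j$ on $W_j$. The set $W_j$ contains the connected set $X_j=\{|x-x_0|>R+(1+\eta h)/j\}$, on which $a_j=-k$. We may therefore normalize $\theta_j$ so that $\pi/2<\theta_j<3\pi/2$ on $X_j$.

\smallskip\noindent\emph{Step 3: two auxiliary functions.} Define
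\[
\psi_j:=\min\big((|b_j|-a_j)_+,1\big),\qquad\zeta_j:=\min\big((a_j-2h)_+/h,1\big),
\]
\[
P_j:=\{x\in W_j:0<\theta_j<2\pi\},\qquad A_j:=\{x\in W_j:|\theta_j|<\pi/2\},
\]
\[
\hat\psi_j:=\psi_j(1-\one_{P_j}),\qquad\hat\zeta_j:=\zeta_j\one_{A_j}.
\]
Since $z_j\in\Delta$, we have $\theta_j\notin2\pi\mathbb Z$ on $W_j\cap\{\psi_j>0\}$, and $\cos\theta_j>0$ on $W_j\cap\{\zeta_j>0\}$. By \eqref{good}, $\psi_j$ and $\zeta_j$ vanish on the boundaries of the good balls. Hence $\one_{P_j}$ is locally constant on $\{\psi_j>0\}\setminus\Sigma_j$, and $\one_{A_j}$ is locally constant on $\{\zeta_j>0\}\setminus\Sigma_j$.

It follows that $\hat\psi_j$ and $\hat\zeta_j$ are locally Lipschitz outside $\Sigma_j$. They take values in $[0,1]$ and vanish on $X_j$. They are thus functions of bounded variation, and as measures
\[
|D\hat\psi_j|\leqslant2|DG_j|\,dx+\Hd^2|_{\Sigma_j},\qquad|D\hat\zeta_j|\leqslant h^{-1}|DG_j|\,dx+\Hd^2|_{\Sigma_j}.
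\]
Along a subsequence, $G_j\to G$ a.e., while $\hat\psi_j\to\hat\psi$ and $\hat\zeta_j\to\hat\zeta$ in $L^1$ and a.e. By \eqref{bad}, the limits belong to $W^{1,p}(\R^3)$. They vanish outside $B$, and a.e.
\[
\hat\psi\in\{0,\psi\},\qquad\hat\zeta\in\{0,\zeta\},\qquad\text{where }\psi:=\min\big((|b|-a)_+,1\big).
\]
In particular, $A:=\{\hat\zeta>0\}$ is detached.

\smallskip\noindent\emph{Step 4: use of maximality.} Where $\hat\psi$ equals $0$ or $1$, we have $\nabla(d+\hat\psi)=\nabla d$. Elsewhere $d+\hat\psi=k+|u^\alpha-t|$. So $d+\hat\psi\in\mathcal L$, and \eqref{max} forces $\hat\psi=0$. This means that a.e.\ point with $|b|>a$ belongs to $P_j$ for all large $j$.

Let $x\in U$ be such a point, so that $a(x)>2h$. If $b(x)>a(x)$, then $G_j(x)-z_j$ eventually lies in the open first quadrant. Hence $\theta_j(x)\in(0,\pi/2)$, so $x\in A_j$ for large $j$, and $x\in A$. If $b(x)<-a(x)$, then eventually $\theta_j(x)\in(3\pi/2,2\pi)$, so $x\notin A_j$ for large $j$, and $x\notin A$. This proves \eqref{A}.
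\end{proof}

\subsubsection{The energy estimate}
Set
\[
Y(k):=\int_{\{d>k\}}\big(1+e(Du)\big)\,dx,\qquad Y_*:=\int_B\big(1+e(Du)\big)\,dx .
\]

\begin{lemma}\label{energy}
There is $\vartheta\in(0,1)$, depending only on the data, such that \eqref{small} implies
\begin{equation}\label{decay}
Y(k+3h)\leqslant\vartheta\,Y(k)+\frac{\gamma}{h}\,Y(k)^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$ let $A^\alpha_i$ be the set given by Lemma \ref{sep} with $t=ih$. A.e.\ $x\in U$ belongs to $A_i^\alpha$ when $ih<u^\alpha-(d-k)$, and does not belong to it when $ih>u^\alpha+(d-k)$. We can therefore define $y:U\to h\mathbb Z^3$ by
\[
y^\alpha(x):=h\max\{i:x\in A^\alpha_i\},
\]
and we obtain
\begin{equation}\label{yu}
|y^\alpha-u^\alpha|\leqslant d-k+h\qquad\text{a.e.\ in }U .
\end{equation}
The countably many level sets of $y$ are detached, because detached sets form a $\sigma$-algebra. Our competitor is
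\[
v:=u+\zeta\,(y-u)\quad\text{in }U,\qquad v:=u\quad\text{elsewhere.}
\]
The gradient of $\zeta$ vanishes outside the layer $N:=\{k+2h<d<k+3h\}$. In $N$ we have $|\nabla\zeta|\leqslant|Du|/h$ and, by \eqref{yu}, $|y-u|\leqslant7h$. So, for each level set $E$ of $y$, the Sobolev map $\zeta\one_E(y-u)$ has gradient
\[
\one_E\big[(y-u)\otimes\nabla\zeta-\zeta Du\big],
\]
of size at most $8|Du|\one_E$. The map itself is bounded by $2(d+h)\one_E$. The sum over $E$ thus converges in $W^{1,p}$, and $v-u\in W^{1,p}_0(B;\R^3)$.

By \eqref{nu},
\[
Dv=\Big[(1-\zeta)I+\frac{y-u}{h}\otimes\nu\Big]Du\quad\text{in }N,\qquad Dv=0\quad\text{in }U\setminus N .
\]
The matrix in brackets is bounded by an absolute constant, so $e(Dv)\leqslant\gamma e(Du)$ in $N$ by \eqref{mult}. Also $Du=0$ a.e.\ on $(U\setminus N)\cap\{v=u\}$. Hence \eqref{QM} gives, with some $\gamma\geqslant Q$,
\[
\int_{U\setminus N}e(Du)\,dx\leqslant\gamma|U|+\gamma\int_Ne(Du)\,dx .
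\]
We add $\gamma$ times the left-hand side to both sides and divide by $1+\gamma$. With $\vartheta=\gamma/(1+\gamma)$, this yields
\[
Y(k+3h)\leqslant\vartheta Y(k)+2|U| .
\]
Finally, by Sobolev's inequality,
\[
2h|U|\leqslant\int(d-k)_+\,dx\leqslant\gamma|\{d>k\}|^{1/3}\int_{\{d>k\}}|Du|\,dx\leqslant\gamma Y(k)^{4/3}.\qedhere
\]
\end{proof}

\subsubsection{The iteration}
Let $\lambda=(1+\vartheta)/2$, let $k_0>0$ be arbitrary, and put
\[
h_j:=K\lambda^{\frac{j}{3p'}}Y_*^{1/3},\qquad k_{j+1}:=k_j+3h_j .
\]
We claim that $Y(k_j)\leqslant\lambda^jY_*$ for all $j$, provided that $K$ is large in terms of the data. This is clear for $j=0$; assume it for some $j$. Since $q\geqslant p'$, we have $|\cof Du|^{p'}\leqslant1+e(Du)$. Therefore
\[
\|Du\|_{L^p(B)}\|\cof Du\|_{L^{p'}(\{d>k_j\})}\leqslant Y_*^{1/p}(\lambda^jY_*)^{1/p'}=K^{-3}h_j^3,
\]
and \eqref{small} holds if $K^3\geqslant\gamma_0$. Moreover $Y(k_j)^{1/3}\leqslant h_j/K$. So \eqref{decay} gives
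\[
Y(k_{j+1})\leqslant\Big(\vartheta+\frac\gamma K\Big)\lambda^jY_*\leqslant\lambda^{j+1}Y_*
\]
for $K$ large, which proves the claim. Consequently $d\leqslant k_0+3\sum_jh_j=k_0+\gamma Y_*^{1/3}$ a.e. Letting $k_0\to0$ and recalling \eqref{ud}, we obtain \eqref{main}, and with it local boundedness.

Suppose now that $\rho^{p-3}\int_{B_\rho(x_0)}|Du|^p\,dx\to0$ as $\rho\to0$. By Fubini's theorem and Morrey's inequality on spheres, there are radii $\rho_i\to0$ for which the diameter of $u(\partial B_{\rho_i}(x_0))$ tends to zero. By \eqref{main}, the essential oscillation of $u$ on $B_{\rho_i}(x_0)$ also tends to zero. Thus the representative of $u$ given componentwise by the upper limits of its means over balls is continuous at $x_0$. The assumption on $x_0$ holds everywhere if $p\geqslant3$, and outside an $\Hd^{3-p}$-null set if $p<3$ \cite[Section 2.4.3]{EG}. Theorem \ref{th1} is proved.\qed

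\subsection{Proof of Theorem \ref{th2}}
We bound $u^1$ from above; the other five one-sided bounds are proved in the same way. The change of variables $u\mapsto R^{-1}u(x_0+R\,\cdot)$ preserves the hypotheses. So we may assume $B_1:=B_1(0)\subset\subset\Omega$ and prove the bound in $B_{1/2}$. Below, $C$ and $m$ denote constants that may depend on the data and on $\int_{B_1}(|Du|^p+f(x,Du))\,dx$, but not on the levels or the radii.

Let $T_lu:=(\min(u^1,l),u^2,u^3)$. Suppose that $\rho_1\leqslant\rho_2\leqslant1$, and that $v\in W^{1,p}_{loc}$ equals $T_lu$ in $B_{\rho_1}$ and $u$ outside $B_{\rho_2}$. Minimality and \eqref{rows} then give
\begin{equation}\label{compare}
\int_{B_{\rho_1}}|\nabla(u^1-l)_+|^p\,dx\leqslant L^2\big|B_{\rho_1}\cap\{u^1>l\}\big|+L^2\int_{B_{\rho_2}\setminus B_{\rho_1}}\big(1+e(Dv)\big)\,dx .
\end{equation}

\subsubsection{Case $p>2$}
Choose $\rho\in(1/2,1)$ such that $u$ has a bounded trace on $\partial B_\rho$. For all large $l$ we may take $\rho_1=\rho_2=\rho$ in \eqref{compare}. Writing $\mu(l)=|B_\rho\cap\{u^1>l\}|$ and using Sobolev's inequality, we get
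\[
(l'-l)\,\mu(l')\leqslant\gamma\mu(l)^{1/3}\int_{B_\rho}|\nabla(u^1-l)_+|\,dx\leqslant\gamma\mu(l)^{4/3},\qquad l'>l .
\]
Lemma \ref{geo}, applied to $y_j=\mu(l+1-2^{-j})$ with $l$ large, gives $\mu(l+1)=0$.

\subsubsection{Reduction of the case $p\leqslant2$ to a recursive inequality}
Set
\[
E(k,\rho):=\int_{B_\rho}\Big((u^1-k)_+^p+|\nabla(u^1-k)_+|^p\Big)\,dx .
\]
We shall find $\beta>1$ such that
\begin{equation}\label{rec}
E(k+\tau,\rho)\leqslant C\tau^{-m}E^\beta\quad\text{whenever }\tfrac12\leqslant\rho<\rho+\tau\leqslant1\text{ and }E:=E(k,\rho+\tau)\leqslant1 .
\end{equation}
This proves the theorem. Indeed, take $\rho_j=\frac12+2^{-j-1}$ and $k_j=k+\frac12-2^{-j-1}$. The sequence $y_j=E(k_j,\rho_j)$ is non-increasing, and $y_0\to0$ as $k\to\infty$. For $k$ large, \eqref{rec} and Lemma \ref{geo} give $u^1\leqslant k+\frac12$ a.e.\ in $B_{1/2}$.

To prove \eqref{rec} we may assume $E>0$. Write
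\[
l=k+\tau,\qquad\varphi=(u^1-k)_+,\qquad A=B_{\rho+\tau}\cap\{u^1>l\},\qquad p^*=\frac{3p}{3-p}.
\]
Sobolev's inequality gives
\begin{equation}\label{sob}
|A|+\int_A\varphi^p\,dx\leqslant C\tau^{-p^*}E^{p^*/p}.
\end{equation}
By \eqref{compare} and \eqref{sob}, it is enough to find radii $\rho\leqslant\rho_1<\rho_2\leqslant\rho+\tau$ and a map $v$ as above with
\begin{equation}\label{shell}
\int_{B_{\rho_2}\setminus B_{\rho_1}}\big(1+e(Dv)\big)\,dx\leqslant C\tau^{-m}E^\beta,\qquad1<\beta\leqslant p^*/p .
\end{equation}

\subsubsection{Case $p<2$}
Take $\beta=p^*/p^2\geqslant4/3$ and $h=\tau E^\beta\leqslant\tau$. The set $B_{\rho+\tau}\setminus B_\rho$ contains at least $\tau/(2h)$ disjoint open shells of thickness $h$. By \eqref{sob}, one of them, say $O$, satisfies
\[
\int_O\big(1+|Du|^p+h^{-p}\varphi^p\one_A\big)\,dx\leqslant C\,\frac h\tau\,\tau^{-p-p^*}=C\tau^{-p-p^*}E^\beta .
\]
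Interpolate between $T_lu$ and $u$ across $O$ with a radial cut-off function of slope $1/h$. The $p$-th power of the gradient of the interpolation is at most a constant times the integrand above. Now modify this map in $O$ by Lemma \ref{rankone}. The resulting map $v$ has vanishing cofactor and determinant in $O$, so \eqref{shell} holds.

\subsubsection{Case $p=2$}
Here traces on spheres may be unbounded, and Lemma \ref{rankone} is not available. Let $S$ be the unit sphere. For $w\in W^{1,2}(S;\R^3)$ write $Jw=|\partial_1w\times\partial_2w|$, with derivatives taken along an orthonormal tangent frame.

\begin{lemma}\label{collar}
Let $p=2$, $1<q\leqslant2$ and $1\leqslant r\leqslant q$. There is an absolute constant $\gamma_2$ with the following property. Let $w\in W^{1,2}(S;\R^3)$, $l\in\R$ and $\tau>0$, and let the numbers $\Lambda,\mu$ satisfy
\[
1+\int_S\big(|Dw|^2+(Jw)^q\big)\leqslant\Lambda,\qquad\frac{\gamma_2}{\tau}\,\big\|(w^1-l+\tau/2)_+\big\|_{W^{1,1}(S)}<\mu\leqslant1 .
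\]
Put $\delta:=2(\Lambda\mu^{1/q'})^{1/2}$. Then there is $H\in W^{1,2}(S\times(0,\delta);\R^3)$ with $H(\cdot,0)=T_lw$, $H(\cdot,\delta)=w$ and
\[
\int_{S\times(0,\delta)}e(DH)\leqslant\gamma\Lambda\delta .
\]
\end{lemma}

\begin{proof}
Let $w_j\to w$ in $W^{1,2}$, with $w_j$ smooth. Consider on $S$ the Riemannian metric
\[
|\xi|_j^2:=|Dw_j\xi|^2+j^{-2}|\xi|^2 .
\]
Its area element $J_j$ converges to $Jw$ in $L^1(S)$. In Steps 1--3 the index $j$ is fixed and large.

\smallskip\noindent\emph{Step 1: short level curves.} Let $Z$ be the union of the great circles on which $w_j^1\leqslant l$. It is closed, and it is connected because any two great circles meet. On every other great circle the function $\phi=(w^1_j-l+\tau/2)_+$ exceeds $\tau/2$ somewhere. The integral of $\phi+|\nabla\phi|$ along that circle is therefore at least $\tau/2$. Only these circles meet $S\setminus Z$. Averaging over all great circles gives
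\[
|S\setminus Z|\leqslant\frac{\gamma_2}{\tau}\|\phi\|_{W^{1,1}(S)}\leqslant\mu
\]
for a suitable absolute constant $\gamma_2$. In particular $Z\neq\emptyset$, and H\"older's inequality gives $\int_{S\setminus Z}J_j<\delta^2$ for $j$ large.

Let $d$ now denote the distance from $Z$ in the metric $|\cdot|_j$. By the coarea formula, for each $i\geqslant1$ there is $s_i\in((2i-1)\delta,2i\delta)$ such that $\{d=s_i\}$ has length less than $\delta$ in this metric. Note that $\delta<s_{i+1}-s_i<3\delta$.

The set $\{d\leqslant s_i\}$ is closed and connected. Since the sphere is unicoherent, every component $V$ of $\{d>s_i\}$ has connected boundary. Hence $\partial V$ has diameter less than $\delta$. Fix a point $x_V\in\partial V$. A shortest path from $x\in\overline V$ to $Z$ meets $\partial V$, so
\begin{equation}\label{neck}
\dist_j(x,x_V)\leqslant d(x)-s_i+\delta\qquad\text{for }x\in\overline V .
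\end{equation}

\smallskip\noindent\emph{Step 2: sliding along a tree.} Let $W$ be either $w_j$ or $T_lw_j$. Both maps are $1$-Lipschitz for $|\cdot|_j$. If $d(x)>s_i$, put $y_i(x):=W(x_V)$, where $V$ is the component of $\{d>s_i\}$ containing $x$. By \eqref{neck}, $|y_i-y_{i-1}|\leqslant4\delta$, and $|W-y_i|\leqslant4\delta$ on $\{s_i<d\leqslant s_{i+1}\}$. For $d(x)>s_1$ define a polygonal path $c_x:[0,d(x)]\to\R^3$ by
\[
c_x(s):=\begin{cases}
y_1(x),&s\leqslant s_2,\\[2pt]
y_{i-1}(x)+\dfrac{s-s_i}{s_{i+1}-s_i}\big(y_i(x)-y_{i-1}(x)\big),&s_i<s\leqslant s_{i+1},\ i\geqslant2 .
\end{cases}
\]
This path is $4$-Lipschitz, and $|c_x(d(x))-W(x)|\leqslant8\delta$. If $s\geqslant s_1$ and $x,x'$ lie in the same component of $\{d>s\}$, then $c_x=c_{x'}$ on $[0,s]$.

Let $\chi=\min\big((d-s_1)_+/(s_2-s_1),1\big)$. For $\sigma\in[0,1]$ set
\[
W_\sigma(x):=W(x)+\chi(x)\big[c_x(\sigma d(x))-W(x)\big],
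\]
with $W_\sigma=W$ on $\{d\leqslant s_1\}$. On $\{d\leqslant s_2\}$ this map does not depend on $\sigma$. On $\{s_1<d\leqslant s_2\}$ the bracket equals $y_1-W$, which has size at most $4\delta$. Near any point $(x,\sigma)$ with $d(x)>s_2$ and $\sigma<1$, the map has the form $c(\sigma d(x))$ for one fixed path $c$. Hence $W_\sigma(x)$ is Lipschitz in $(x,\sigma)$, and a.e.
\begin{equation}\label{slide}
|\partial_\xi W_\sigma|\leqslant\gamma|\xi|_j,\qquad|\partial_\sigma W_\sigma|\leqslant4d,\qquad\partial_\sigma W_\sigma\times\partial_\xi W_\sigma=0
\end{equation}
for all tangent vectors $\xi$. By continuity in $\sigma$, the first bound also holds for $\sigma=0$ and $\sigma=1$. Furthermore $|W_1-W|\leqslant8\delta$. Since $|w_j-T_lw_j|=(w_j^1-l)_+\leqslant d$, we also have $|(w_j)_0-(T_lw_j)_0|\leqslant s_2\leqslant4\delta$.

\smallskip\noindent\emph{Step 3: the homotopy.} Divide $(0,\delta)$ into five equal intervals. Let $H_j(\cdot,t)$ run successively through
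\[
T_lw_j\longrightarrow(T_lw_j)_1\longrightarrow(T_lw_j)_0\longrightarrow(w_j)_0\longrightarrow(w_j)_1\longrightarrow w_j .
\]
The first, third and fifth stages are linear interpolations. The second and fourth are the sliding motions of Step 2, with $\sigma$ affine in $t$. At every stage $|\partial_\xi H_j|\leqslant\gamma|\xi|_j$ for all tangent vectors $\xi$. Therefore
\begin{equation}\label{tang}
|\partial_1H_j|+|\partial_2H_j|\leqslant\gamma\big(|Dw_j|+j^{-1}\big),\qquad|\partial_1H_j\times\partial_2H_j|\leqslant\gamma J_j .
\end{equation}
In the linear stages $|\partial_tH_j|\leqslant40$. In the sliding stages \eqref{slide} gives $\partial_tH_j\times\partial_\xi H_j=0$ and $|\partial_tH_j|\leqslant20d/\delta$. The function $d$ vanishes outside a set of measure at most $\mu\leqslant1$, so the Sobolev--Poincar\'e inequality on $S$ gives
\[
\int_Sd^2\leqslant\gamma\Big(\int_S|\nabla d|\Big)^2\leqslant\gamma\mu\Lambda\leqslant\gamma\delta^2 .
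\]
Consequently $\int_{S\times(0,\delta)}|DH_j|^2\leqslant\gamma\Lambda\delta$.

\smallskip\noindent\emph{Step 4: passage to the limit.} A subsequence of $H_j$ converges weakly in $W^{1,2}$ to a map $H$. This map has the required traces and satisfies the same bound on the Dirichlet integral. The $2\times2$ minors of $DH_j$ converge to those of $DH$ in the sense of distributions. Hence \eqref{tang} holds for $H$, with $|Dw|$ and $Jw$ on the right-hand sides. In the linear stages $|\partial_tH|\leqslant40$. In the sliding stages $\partial_tH\times\partial_\xi H=0$, and so $\det DH=0$ there. In all cases
\[
|\cof DH|\leqslant\gamma\big(|Dw|+Jw\big),\qquad|\det DH|\leqslant\gamma Jw .
\]
Since $r\leqslant q\leqslant2$, the lemma follows.
\end{proof}

We now prove \eqref{rec} with $\beta=2$. By \eqref{growth}, $\int_{B_1}e(Du)\,dx\leqslant C$. Chebyshev's inequality and the one-dimensional maximal inequality provide $R\in(\rho,\rho+\tau/2)$ such that $w(\omega):=u(R\omega)$ belongs to $W^{1,2}(S;\R^3)$ and
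\[
1+\int_S\big(|Dw|^2+(Jw)^q\big)\leqslant\Lambda:=\frac C\tau,\qquad\|(w^1-k)_+\|^2_{W^{1,2}(S)}\leqslant\frac{CE}\tau,
\]
\begin{equation}\label{maxshell}
\int_{B_{R+h}\setminus B_R}e(Du)\,dx\leqslant\frac{Ch}\tau\qquad\text{for }0<h\leqslant\tau/2 .
\end{equation}
Recall that $l-\tau/2=k+\tau/2$, and let $n=8q'$. The embedding $W^{1,2}(S)\subset L^{2n-2}(S)$ gives
\[
\|(w^1-l+\tau/2)_+\|_{W^{1,1}}\leqslant\gamma\big|\{w^1>k+\tau/2\}\big|^{1/2}\|(w^1-k)_+\|_{W^{1,2}}\leqslant\gamma\tau^{1-n}\|(w^1-k)_+\|_{W^{1,2}}^n .
\]
So the strict inequality required in Lemma \ref{collar} holds with $\mu=C\tau^{-3n/2}E^{4q'}$. The corresponding $\delta$ has the form $\delta=C\tau^{-m}E^2$. If $\delta\geqslant\tau/4$, then $E(k+\tau,\rho)\leqslant1\leqslant4\delta/\tau$, which is \eqref{rec}.

Assume $\delta<\tau/4$. Then $\mu\leqslant1$, and Lemma \ref{collar} applies. Take $\rho_1=R$ and $\rho_2=R+2\delta$, and for $\omega\in S$ define
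\[
v\big((R+t)\omega\big):=\begin{cases}
H(\omega,t),&0<t<\delta,\\
u\big((R+2(t-\delta))\omega\big),&\delta<t<2\delta .
\end{cases}
\]
The traces agree with $T_lu$ at $t=0$, with each other at $t=\delta$, and with $u$ at $t=2\delta$. Both changes of variables are bi-Lipschitz with absolute constants. By \eqref{mult}, Lemma \ref{collar} and \eqref{maxshell},
\[
\int_{B_{\rho_2}\setminus B_{\rho_1}}\big(1+e(Dv)\big)\,dx\leqslant\frac{C\delta}{\tau}.
\]
This is \eqref{shell} with $\beta=2$. The proof of Theorem \ref{th2} is complete.\qed

\section{Examples}\label{Sec4}
\noindent We give one family of energies for each theorem, and then an unbounded quasi-minimum.

\subsection{Inhomogeneous and Anisotropic Energies of Ogden Type.}
Let $\lambda_1,\lambda_2,\lambda_3$ be the singular values of $F$, and consider
\[
f(x,F)=a(x)\sum_i\lambda_i^p+b(x)\sum_{i<j}(\lambda_i\lambda_j)^q+c(x)\,|\det F-1|^r+g(x,F).
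\]
Here $a,b,c$ are measurable and lie between two positive constants. The term $g$ is any Carath\'eodory function with $0\leqslant g\leqslant L(1+e)$. Then \eqref{growth} holds for a suitable constant. By Remark \ref{rem}, Theorem \ref{th1} applies to every local minimizer when $p>2$ and $q\geqslant p'$. No isotropy, convexity or monotonicity of $g$ is needed.

\subsection{The Model Integral \eqref{model}.}
Replacing a row of $F$ with zero annihilates the determinant and two rows of the cofactor, and leaves the third row of the cofactor unchanged. Hence the integrand of \eqref{model} satisfies \eqref{rows} as well as \eqref{growth}. By Theorem \ref{th2}, its local minimizers are locally bounded in the whole range $1\leqslant r<q<p$, and for all $q,r\geqslant1$ if $p\neq2$. The same argument covers
\[
|F|^2+|\cof F|^2+(\det F)^2\qquad\text{and}\qquad a(x)|F|^2+b(x)|\cof F|^2+c(x)(\det F-1)^2,
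\]
with $a,b,c$ as above. The latter is an energy of compressible Mooney--Rivlin type.

\subsection{Unbounded Quasi-Minima for $q\leqslant p/2$.}\label{ex3}
This example uses a complex-valued function of the kind introduced by Frehse \cite{Fre}. Let $2<p<3$, $q\leqslant p/2$ and $0<a<3/p-1$. Then
\[
b:=2-(1+a)(p-1)>a .
\]
In spherical coordinates, with radius $\rho$ and polar angle $\theta$, set
\[
w=\rho^{-a+i}\cos\theta,\qquad u=(\operatorname{Re}w,\operatorname{Im}w,0).
\]
The map $u$ is unbounded near the origin, and $|Du|$ is comparable with $\rho^{-1-a}\in L^p_{loc}$. Put $c=(a+b)/2$ and
\[
X=(1+ic)\,\rho^{\,b-2+i}\Big(\cos\theta\;\mathbf e_\rho-\frac{b+i}{2}\sin\theta\;\mathbf e_\theta\Big).
\]
A direct computation gives $\operatorname{div}X=0$ away from the origin. Since $b>0$, this also holds in the sense of distributions on $\R^3$. Moreover $|X|\leqslant C|Du|^{p-1}$, and
\[
\operatorname{Re}\big(X\cdot\overline{\nabla w}\big)=\rho^{-(1+a)p}\Big[(c-a)\cos^2\theta+\frac{b-c}{2}\sin^2\theta\Big]\geqslant C^{-1}|Du|^p .
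\]
If $v\in W^{1,p}_{loc}$ and $v-u$ has compact support, it follows that
\[
\int_{\{v\neq u\}}|Du|^p\,dx\leqslant C\operatorname{Re}\int_{\{v\neq u\}}X\cdot\overline{\nabla(v^1+iv^2)}\,dx\leqslant C\int_{\{v\neq u\}}|Du|^{p-1}|Dv|\,dx .
\]
By H\"older's inequality, $\int_{\{v\neq u\}}|Du|^p\,dx\leqslant C\int_{\{v\neq u\}}|Dv|^p\,dx$. Since $\det Du=0$ and $2q\leqslant p$, we also have $e(Du)\leqslant C(1+|Du|^p)$. Therefore $u\in\mathcal{QM}(\R^3,Q)$ for some $Q$, although $u$ is not locally bounded.

\end{document}
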